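\documentclass[11pt,fleqn]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage{titlesec}
\titleformat{\section}{\large\filcenter\bfseries\scshape}{\thesection.}{.7em}{}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\FS}{\mathcal{P}_f(\N)}
\newcommand{\FSe}{\mathcal{P}_0(\N)}
\newcommand{\Define}[1]{\textbf{#1}}
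\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof of the nilpotent polynomial Hales-Jewett theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the nilpotent polynomial Hales-Jewett theorem of Johnson and Richter \cite{JR17}. Instead of attaching weights to systems of polynomial mappings, we well-order the mappings themselves and adjoin them one at a time. Each step is a pigeonhole argument that makes no reference to degrees or to nilpotency. The proof uses neither the algebra of $\beta\G$ nor the structure theory of polynomial mappings in \cite{BL03}.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

However the integers are colored with finitely many colors, one color class contains arithmetic progressions of every length. This theorem of van der Waerden \cite{vdW27} has been extended in many directions (see \cite{BR26} for a survey). Furstenberg and Weiss \cite{FW78} proved a version for IP mappings into abelian groups. Bergelson and Leibman then obtained the polynomial van der Waerden theorem \cite{BL96}, the polynomial Hales-Jewett theorem (PHJ) \cite{BL99}, and a polynomial IP van der Waerden theorem for nilpotent groups \cite{BL03}. The last of these does not contain PHJ, and they asked for a common generalization. Johnson and Richter \cite{JR17} supplied one, and our purpose is to give a simpler proof of it.

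We first recall the definitions from \cite{JR17}. Let $\G$ be a group with identity $1$, and put $u^c=c^{-1}uc$ and $[u,c]=u^{-1}c^{-1}uc$. Operations on $\G$-valued maps are pointwise, and elements of $\G$ are identified with constant maps. Let $\FS$ be the set of non-empty finite subsets of $\N$, and let $\alpha<\beta$ mean $\max\alpha<\min\beta$. A statement holds \Define{for all large} $\alpha\in\FS$ if, for some $m\in\N$, it holds whenever $\min\alpha>m$.

\begin{Definition}\label{def:poly}
A map $x:\FS\to\G$ is an \Define{IP mapping} if $x(\alpha\cup\beta)=x(\alpha)x(\beta)$ whenever $\alpha<\beta$. For $P:\FS\to\G$ and $\beta\in\FS$ put
\[
D_\beta P(\alpha)=P(\alpha)^{-1}P(\alpha\cup\beta)P(\beta)^{-1}.
\]
The map $P$ is a \Define{polynomial mapping of degree $1$} if it agrees with some IP mapping at all large $\alpha$. It is a \Define{polynomial mapping of degree $d>1$} if, for all large $\beta$, the map $D_\beta P$ is a polynomial mapping of degree $d-1$.
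\end{Definition}

\begin{Definition}
Let $\F$ be a filter on $\G$ (so that $\emptyset\notin\F$).
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\F$ is \Define{idempotent} if $\{g\in\G:g^{-1}V\in\F\}\in\F$ for every $V\in\F$.
\item A set $A\subset\G$ is \Define{$\F$-syndetic} if every $V\in\F$ has a finite subset $K$ such that $K^{-1}A=\bigcup_{c\in K}c^{-1}A$ belongs to $\F$ (see \cite{SZZ09}).
\end{enumerate}
\end{Definition}

\begin{Definition}\label{def:good}
A set $\PP$ of polynomial mappings is a \Define{good collection of $\F$-measurable polynomial mappings} if the following hold for all $R,P\in\PP$.
\begin{enumerate}[label=(\Roman*),leftmargin=*]
\item\label{g1} The constant map $1$ lies in $\PP$.
\item\label{g2} If $V\in\F$, then $P(\alpha)\in V\cup\{1\}$ for all large $\alpha$.
\item\label{g3} There is $C\in\F$ such that $R^c[c,P]\in\PP$ for all $c\in C$.
\item\label{g4} There is $C\in\F$ such that, for all large $\beta$, we have $(R\,D_\beta P)^c\in\PP$ for all $c\in C$.
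\end{enumerate}
\end{Definition}

\begin{Maintheorem}[Nilpotent PHJ, \cite{JR17}]\label{thm:A}
Suppose that $\G$ is a nilpotent group, $\F$ is an idempotent filter on $\G$, and $\PP$ is a good collection of $\F$-measurable polynomial mappings. If $P_1,\ldots,P_k\in\PP$ and $A\subset\G$ is $\F$-syndetic, then $\{P_1(\alpha)a,\ldots,P_k(\alpha)a\}\subset A$ for some $\alpha\in\FS$ and $a\in\G$.
\end{Maintheorem}

The only earlier proof we know is the one in \cite{JR17}. It works with the smallest ideal of a closed subsemigroup of $\beta\G$, and it runs PET-induction \cite{Ber87,BL96} on the weight of a finite system of polynomial mappings. The existence and properties of weights are quoted from \cite{BL03}. The proofs of related results for nilpotent groups in \cite{ZK14,CDG18}, which involve no filter $\F$, also rest on weights.

Our proof is still a color focusing argument inside a transfinite induction, but it is simpler in three ways.

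First, there are no weights. We well-order the individual mappings so that, for each $Q$, the set of quotients $PQ^{-1}$ with $P$ preceding $Q$ is invariant under the shifts and conjugations that occur in color focusing. The idea is already visible for integer polynomials of degree at most $d$ without constant term. Well-order $\Z$ in any way, and compare the polynomials lexicographically, starting with the coefficient of $n^d$. Given $Q$, whether $P$ precedes $Q$ depends only on the leading term of $f=P-Q$. That term does not change when $f(n)$ is replaced by $f(n+b)-f(b)$. The whole induction then comes down to one statement: the constant map $1$ can be adjoined to any invariant set of maps for which the theorem is known (Lemma~\ref{lem:focus}).

Second, the statement proved by induction concerns finite colorings. Ultrafilters and piecewise $\F$-syndetic sets are not needed. We only pass to a minimal subsystem of the space of colorings.

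Third, the structure theory of \cite{BL03} is replaced by one short lemma on filtrations, proved directly from Definition~\ref{def:poly}. This lemma is the only place where nilpotency is used.

Several ingredients come from earlier work. Color focusing in a minimal system, ending with the pigeonhole principle, goes back to \cite{BPT89}; for polynomial forms of color focusing see \cite{BL96,Wal00}. Lemma~\ref{lem:minimal} adapts the passage to a minimal subshift in \cite{FW78}, and it takes the place of \cite[Theorem~2.2]{SZZ09}. The principle that polynomial maps into a nilpotent group form a filtered group is due to Lazard and Leibman; see \cite{Lei02,GT12}, and \cite{ZK14} for IP polynomials. From \cite{JR17} we take the idea of keeping the points that are not yet monochromatic inside a member of $\F$. Our admissible systems are a variant of the $\PP$-minimal systems of that paper, and Lemma~\ref{lem:adm} corresponds to its two lemmas about them. None of these results is assumed below. We use only Tychonoff's theorem, Zorn's lemma, the well-ordering theorem and elementary commutator calculus.

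\section{Topological dynamics of finite colorings}\label{sec:dyn}

Let $\F$ be an idempotent filter on a group $\G$. Call $V\in\F$ \Define{stable} if $g^{-1}V\in\F$ for every $g\in V$. Every $V\in\F$ contains a stable set, namely
\[
V^\star=\{g\in V:g^{-1}V\in\F\}.
\]
Indeed, $V^\star\in\F$ by idempotency, and $g^{-1}V^\star=(g^{-1}V)^\star\in\F$ for $g\in V^\star$. (This device is standard for idempotent ultrafilters \cite{HS12}.)

\begin{Lemma}\label{lem:minimal}
For every coloring $\chi:\G\to\{1,\ldots,r\}$ there is a coloring $\psi:\G\to\{1,\ldots,r\}$ such that, for every finite $E\subset\G$,
\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=*]
\item the set $\{x:\chi(gx)=\psi(g)\text{ for all }g\in E\}$ meets every member of $\F$;
\item the set $\{x:\psi(gx)=\psi(g)\text{ for all }g\in E\}$ is $\F$-syndetic.
\end{enumerate}
\end{Lemma}

\begin{proof}
The group $\G$ acts by homeomorphisms on the compact space $\{1,\ldots,r\}^{\G}$ via $(x\phi)(g)=\phi(gx)$. For each coloring $\phi$, the set
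\[
\omega(\phi)=\bigcap_{V\in\F}\overline{V\phi}
\]
is closed and non-empty. Suppose $\phi'\in\omega(\phi)$. If $V$ is stable and $g\in V$, then $\phi'\in\overline{g^{-1}V\phi}$, so $g\phi'\in\overline{V\phi}$. Hence $\overline{V\phi'}\subset\overline{V\phi}$ for all stable $V$, and therefore $\omega(\phi')\subset\omega(\phi)$.

Consider the non-empty closed sets $X\subset\omega(\chi)$ that contain $\omega(\phi)$ for every $\phi\in X$. One such set is $\omega(\chi)$, and by compactness and Zorn's lemma there is a minimal one, $X$. Minimality gives $\omega(\phi)=X$ for all $\phi\in X$. Choose any $\psi\in X$, and let $U$ be the open set of colorings that agree with $\psi$ on $E$. Part (a) holds because $\psi\in\omega(\chi)$.

For (b), let $V\in\F$. Every $\phi\in X$ satisfies $\psi\in\overline{V\phi}$, so the open sets $c^{-1}U$ with $c\in V$ cover $X$. Choose a finite $K\subset V$ with $K^{-1}U\supset X=\omega(\psi)$. The compact sets $\overline{W\psi}$, $W\in\F$, are directed downwards, so one of them lies in the open set $K^{-1}U$. For this $W$ we have $W\subset K^{-1}\{x:x\psi\in U\}$, which proves (b).
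\end{proof}

\section{Well-ordering the polynomial mappings}\label{sec:order}

It is convenient to allow the empty set as an argument. Put $\FSe=\FS\cup\{\emptyset\}$, and let \Define{for almost every} $\alpha$ mean ``for $\alpha=\emptyset$ and for all large $\alpha\in\FS$''. Let $\Lambda$ be the group of all maps $\FSe\to\G$. A map $f\in\Lambda$ is \Define{normalized} if $f(\emptyset)=1$, and \Define{null} if $f(\alpha)=1$ for almost every $\alpha$. We extend all polynomial mappings to normalized maps. This is compatible with products, inverses, conjugation by constants and the formula defining $D_\beta$.

For a normalized map $f$, a set $\beta\in\FSe$ and $a\in\G$, define the normalized map
\[
f_{\beta,a}(\alpha)=\big(f(\beta)a\big)^{-1}f(\beta\cup\alpha)\,a.
\]
Thus $f_{\emptyset,a}=f^a$ and $1_{\beta,a}=1$. Substituting the definition gives
\begin{equation}\label{eq:shift}
f(\beta\cup\alpha)\,ba=f(\beta)b\cdot f_{\beta,b}(\alpha)a
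\qquad\text{and}\qquad
f_{\beta\cup\alpha,\,ba}=(f_{\beta,b})_{\alpha,a}
\end{equation}
for all $\alpha,\beta\in\FSe$ and $a,b\in\G$.

\begin{Definition}
A set $Y$ of normalized maps is \Define{invariant} if, for each $f\in Y$ and almost every $\beta$, we have $f_{\beta,a}\in Y$ for all $a\in\G$.
\end{Definition}

Taking $\beta=\emptyset$ shows that invariant sets are closed under conjugation by constants.

\begin{Proposition}\label{prop:order}
Let $\G$ be nilpotent and let $d\in\N$. There are an invariant group $\Gamma$ of normalized maps, containing all polynomial mappings of degrees $1,\ldots,d$, and a function $\rho$ from $\Gamma$ to a well-ordered set, such that
\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=*]
\item if $\rho(P)=\rho(Q)$, then $P(\alpha)=Q(\alpha)$ for all large $\alpha$;
\item for every $Q\in\Gamma$, the set $\{PQ^{-1}:P\in\Gamma,\ \rho(P)<\rho(Q)\}$ is invariant.
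\end{enumerate}
\end{Proposition}

A \Define{filtration} in a group is a sequence of subgroups $H_1\supset H_2\supset\cdots$ with $[H_i,H_j]\subset H_{i+j}$ for all $i,j$. Each $H_k$ is then normal in $H_1$, and $H_k/H_{k+1}$ is central in $H_1/H_{k+1}$. A termwise intersection of filtrations is again a filtration.

\begin{Lemma}\label{lem:filtration}
Let $\G$ be nilpotent and let $d\in\N$. There is a filtration $(H_k)$ in $\Lambda$ such that $H_1$ contains all polynomial mappings of degrees $1,\ldots,d$, some $H_n$ consists of null maps, and each normalized $f\in H_k$ satisfies, for almost every $\beta$,
\begin{equation}\label{eq:unipotent}
f_{\beta,a}\in fH_{k+1}\qquad\text{for all }a\in\G.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\G=\gamma_1\supset\gamma_2\supset\cdots$ be the lower central series, and put $\G_k=\gamma_{\lceil k/(d+1)\rceil}$. This is a filtration with $\G_1=\cdots=\G_{d+1}=\G$, and $\G_n=\{1\}$ for some $n$. Let $X_k$ consist of the null maps, the constants in $\G_k$, and the polynomial mappings of any degree $e$ with $1\leq e\leq d+1-k$. Define $(H_k)$ to be the smallest filtration in $\Lambda$ with $H_k\supset X_k$ for all $k$. We use its minimality twice.

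The groups $\{f\in\Lambda:f(\alpha)\in\G_k\text{ for almost every }\alpha\}$ form a filtration whose $k$th term contains $X_k$, and hence contains $H_k$. So $H_n$ consists of null maps, and $h(\emptyset)\in\G_k$ for all $h\in H_k$.

Next, let $\sigma_\beta$ be the endomorphism of $\Lambda$ given by $\sigma_\beta f(\alpha)=f(\alpha\cup\beta)$, and put
\[
H_k'=\{f\in H_k:\sigma_\beta f\in fH_{k+1}\text{ for almost every }\beta\}.
\]
These are subgroups, because $H_{k+1}$ is normal in $H_1$, and they decrease with $k$. If $f\in H_i'$ and $g\in H_j'$, then for almost every $\beta$ there are $u\in H_{i+1}$ and $v\in H_{j+1}$ with
\[
\sigma_\beta[f,g]=[fu,gv]=\big([f,v]\,[f,g]^{v}\big)^{u}\,[u,gv]\in[f,g]H_{i+j+1}.
\]
So $(H_k')$ is a filtration. We check that $X_k\subset H_k'$. Constants are fixed by $\sigma_\beta$, and if $f$ is null then so is $\sigma_\beta f$ for almost every $\beta$. Now let $P\in X_k$ be a polynomial mapping of degree $e\leq d+1-k$. Then $k\leq d$, so all constants lie in $H_{k+1}$. The case $\beta=\emptyset$ is trivial, so let $\beta$ be large.
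\begin{itemize}[leftmargin=*]
\item If $e=1$, then $\sigma_\beta P$ and $P(\beta)P$ agree at $\emptyset$ and at all $\alpha>\beta$, so they differ by a null map.
\item If $e>1$, then $\sigma_\beta P=P\cdot D_\beta P\cdot P(\beta)$ with $D_\beta P\in X_{k+1}$.
\end{itemize}
In both cases $\sigma_\beta P\in PH_{k+1}$. By minimality, $H_k'=H_k$ for all $k$.

Finally, let $f\in H_k$ be normalized. For almost every $\beta$ we can write $\sigma_\beta f=fh$ with $h\in H_{k+1}$. Evaluating at $\emptyset$ gives $f(\beta)=h(\emptyset)\in\G_{k+1}\subset H_{k+1}$. Since $\G\subset H_1$ and $f$ is central in $H_1$ modulo $H_{k+1}$, we get $f_{\beta,a}=(f(\beta)^{-1}fh)^a\in fH_{k+1}$ for all $a\in\G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Let $\Gamma$ be the group of normalized maps in $H_1$. It is invariant by \eqref{eq:unipotent}. Well-order each of the sets $H_1/H_1,\ldots,H_1/H_n$ arbitrarily, give their product the lexicographic well-order, and put
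\[
\rho(P)=(PH_1,\ldots,PH_n).
\]
Part (a) holds because $H_n$ consists of null maps.

For (b), let $f=PQ^{-1}$ with $\rho(P)<\rho(Q)$. There is $k<n$ with $f\in H_k\setminus H_{k+1}$, and the comparison of $\rho(P)$ with $\rho(Q)$ is decided at coordinate $k+1$. By \eqref{eq:unipotent}, for almost every $\beta$ and all $a$, the map $P'=f_{\beta,a}Q$ lies in $\Gamma\cap PH_{k+1}$. Thus $\rho(P')$ and $\rho(P)$ share their first $k+1$ coordinates. Hence $\rho(P')<\rho(Q)$, and $f_{\beta,a}=P'Q^{-1}$ lies in the set in (b).
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Fix $\G$, $\F$ and $\PP$ as in Theorem~\ref{thm:A}. A \Define{system} is a finite set $\A$ of normalized maps. Operations on systems are applied to each member; for instance, $\A(\alpha)a=\{f(\alpha)a:f\in\A\}$ and $\A_{\beta,a}=\{f_{\beta,a}:f\in\A\}$.

\begin{Definition}\label{def:ramsey}
A system $\A$ is \Define{admissible} if $\A M\subset\PP$ for some normalized map $M$. A set $Y$ of normalized maps is \Define{Ramsey} if, for every admissible system $\A$, every finite coloring of $\G$, every $V\in\F$ and every $m\in\N$, there are $\alpha\in\FS$ with $\min\alpha>m$ and $a\in\G$ such that
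\[
\A(\alpha)a\subset V\qquad\text{and}\qquad(\A\cap Y)(\alpha)a\ \text{ is monochromatic.}
\]
\end{Definition}

We will deduce Theorem~\ref{thm:A} from the following coloring statement.

\begin{Maintheorem}\label{thm:B}
For every $d\in\N$, the group $\Gamma$ of Proposition~\ref{prop:order} is Ramsey.
\end{Maintheorem}

We begin with three observations.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{r1} \emph{The empty set is Ramsey.} Let $\A M\subset\PP$ and let $V$ be stable. By \ref{g2}, for all large $\alpha$ the set $\bigcap_{P\in\A M}P(\alpha)^{-1}V$ belongs to $\F$. Choose $b$ in it and take $a=M(\alpha)b$.
\item\label{r2} \emph{The union of a chain of Ramsey sets is Ramsey.} This holds because systems are finite. The empty chain is covered by \ref{r1}.
\item\label{r3} \emph{If $Y$ is Ramsey and $Q$ is normalized, then $YQ$ is Ramsey.} If $\A$ is admissible, so is $\A Q^{-1}$. If $(\alpha,a)$ works for $\A Q^{-1}$ and $Y$, then $(\alpha,Q(\alpha)^{-1}a)$ works for $\A$ and $YQ$.
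\end{enumerate}

Conditions \ref{g3} and \ref{g4} enter only through the next lemma.

\begin{Lemma}\label{lem:adm}
Let $\A$ be an admissible system containing $1$. There is $C\in\F$ such that
\begin{enumerate}[label={\normalfont(\alph*)},leftmargin=*]
\item $\bigcup_{c\in K}\A^c$ is admissible for every finite $K\subset C$;
\item for all large $\beta$, the system $\A^a\cup\A_{\beta,a}$ is admissible whenever $\A(\beta)a\subset C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\A M\subset\PP$. Since $1\in\A$, we have $M\in\PP$. Let $f\in\A$ and put $P=fM\in\PP$. With $M'(\alpha)=a^{-1}M(\alpha\cup\beta)M(\beta)^{-1}a$, expanding both sides shows that
\[
f^cM=P^c[c,M],\qquad f^aM'=(P\,D_\beta M)^a,\qquad f_{\beta,a}M'=(P\,D_\beta P)^{f(\beta)a}.
\]
Let $C$ be the intersection, over all $f\in\A$, of the sets given by \ref{g3} for the pair $(P,M)$ and by \ref{g4} for the pairs $(P,M)$ and $(P,P)$. The first identity gives (a). The other two give (b), because $M'$ does not depend on $f$ and both $a$ and $f(\beta)a$ lie in $\A(\beta)a$.
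\end{proof}

\begin{Lemma}\label{lem:synd}
Let $Y$ be invariant and Ramsey, and let $\A$ be an admissible system containing $1$. For every $\F$-syndetic set $A$, every $V\in\F$ and every $m\in\N$, there are $\alpha\in\FS$ with $\min\alpha>m$ and $a\in\G$ such that
\[
\A(\alpha)a\subset V\qquad\text{and}\qquad(\A\cap Y)(\alpha)a\subset A.
\]
\end{Lemma}

\begin{proof}
We may assume that $V$ is stable. Take $C$ from Lemma~\ref{lem:adm} and a finite $K\subset C\cap V$ with $K^{-1}A\in\F$. Then $\B=\bigcup_{c\in K}\A^c$ is admissible, and
\[
W=K^{-1}A\cap\bigcap_{c\in K}c^{-1}V\in\F.
\]
Color each $x\in W$ by some $c\in K$ with $cx\in A$, and color the other points of $\G$ by any element of $K$. As $Y$ is Ramsey, there are $\alpha$ with $\min\alpha>m$, $b\in\G$ and $c\in K$ such that $\B(\alpha)b\subset W$ and all points of $(\B\cap Y)(\alpha)b$ have color $c$. Put $a=cb$. For $f\in\A$, the point $f(\alpha)a=c\cdot f^c(\alpha)b$ lies in $cW\subset V$. If $f\in Y$, then $f^c\in\B\cap Y$, so this point also lies in $A$.
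\end{proof}

Theorem~\ref{thm:A} now follows from Theorem~\ref{thm:B}. Choose $d$ so large that $P_1,\ldots,P_k\in\Gamma$. The system $\A=\{1,P_1,\ldots,P_k\}$ is admissible by \ref{g1}, with $M=1$. Lemma~\ref{lem:synd} with $Y=\Gamma$ and $V=\G$ gives $\A(\alpha)a\subset A$, as required.

The inductive step in the proof of Theorem~\ref{thm:B} is the following lemma.

\begin{Lemma}[Color Focusing]\label{lem:focus}
If $Y$ is invariant and Ramsey, then $Y\cup\{1\}$ is Ramsey.
\end{Lemma}

\begin{proof}
Fix an admissible system $\A$, a finite coloring $\chi$, a stable $V\in\F$ and $m\in\N$. We may assume $1\in\A$, since otherwise $\A\cap(Y\cup\{1\})=\A\cap Y$. Take $\psi$ from Lemma~\ref{lem:minimal}.

We construct $a_0,a_1,\ldots\in\G$ and $\alpha_1,\alpha_2,\ldots\in\FS$ with $\min\alpha_j>m$. Writing $\beta_{i,j}=\alpha_{i+1}\cup\cdots\cup\alpha_j$, so that $\beta_{j,j}=\emptyset$, we require for all $0\leq i\leq j$ that
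\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{c1} $f(\beta_{i,j})a_j\in V$ for all $f\in\A$;
\item\label{c2} $\psi\big(f(\beta_{i,j})a_j\big)=\psi(a_i)$ and $f_{\beta_{i,j},a_j}\in Y$ for all $f\in\A\cap Y$;
\item\label{c3} the system $\B_j=\bigcup_{l=0}^{j}\A_{\beta_{l,j},a_j}$ is admissible.
\end{enumerate}
When $i=j$, condition \ref{c1} says that $a_j\in V$, and \ref{c2} holds automatically by invariance. So to begin we only need $a_0\in V$ with $\A^{a_0}$ admissible, which Lemma~\ref{lem:adm}(a) provides.

Suppose that stage $j$ is complete. Let $E=\bigcup_{i=0}^j\A(\beta_{i,j})a_j$, a finite subset of $V$. Take $C$ from Lemma~\ref{lem:adm} for the system $\B_j$, which contains $1$, and put
\[
W=C\cap\bigcap_{g\in E}g^{-1}V,\qquad A=\{x:\psi(gx)=\psi(g)\text{ for all }g\in E\}.
\]
Then $W\in\F$, and $A$ is $\F$-syndetic by Lemma~\ref{lem:minimal}(b). Lemma~\ref{lem:synd} gives $\alpha$ and $a$ with
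\begin{equation}\label{eq:step}
\B_j(\alpha)a\subset W\qquad\text{and}\qquad(\B_j\cap Y)(\alpha)a\subset A.
\end{equation}
We can demand that $\min\alpha$ exceed any bound fixed in advance. Choose this bound so that $\min\alpha>m$, so that Lemma~\ref{lem:adm}(b) applies with $\beta=\alpha$, and so that $h_{\alpha,b}\in Y$ for all $h\in\B_j\cap Y$ and $b\in\G$. Put $\alpha_{j+1}=\alpha$ and $a_{j+1}=a_ja$.

Let $i\leq j$ and $f\in\A$, and write $g=f(\beta_{i,j})a_j\in E$ and $h=f_{\beta_{i,j},a_j}\in\B_j$. By \eqref{eq:shift},
\[
f(\beta_{i,j+1})a_{j+1}=g\cdot h(\alpha)a\qquad\text{and}\qquad f_{\beta_{i,j+1},a_{j+1}}=h_{\alpha,a}.
\]
The point $g\cdot h(\alpha)a$ lies in $gW\subset V$. If $f\in Y$, then $h\in Y$ by \ref{c2}. In that case $h_{\alpha,a}\in Y$, and \eqref{eq:step} gives $\psi(g\cdot h(\alpha)a)=\psi(g)=\psi(a_i)$. This proves \ref{c1} and \ref{c2} for the pair $(i,j+1)$. Taking $f=1$ shows that $a_{j+1}\in V$, which settles the pair $(j+1,j+1)$. Finally $\B_{j+1}\subset\B_j^{\,a}\cup(\B_j)_{\alpha,a}$, so \ref{c3} follows from Lemma~\ref{lem:adm}(b). This completes the construction.

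By the pigeonhole principle, $\psi(a_i)=\psi(a_j)$ for some $i<j$. Put $\beta=\beta_{i,j}$, so that $\beta\in\FS$ and $\min\beta>m$. By \ref{c1} and \ref{c2}, we have $\A(\beta)a_j\subset V$, and $\psi$ is constant on $(\A\cap(Y\cup\{1\}))(\beta)a_j$. As $V$ is stable, Lemma~\ref{lem:minimal}(a) gives $x\in\G$ such that $gx\in V$ and $\chi(gx)=\psi(g)$ for all $g\in\A(\beta)a_j$. The pair $(\beta,a_jx)$ then satisfies Definition~\ref{def:ramsey} for the coloring $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We show by transfinite induction on $\lambda\in\rho(\Gamma)$ that $\Gamma_\lambda=\{P\in\Gamma:\rho(P)\leq\lambda\}$ is Ramsey. By \ref{r2}, this is enough.

The set $Z=\{P\in\Gamma:\rho(P)<\lambda\}$ is Ramsey by the induction hypothesis and \ref{r2}. Let $Q\in\Gamma$ satisfy $\rho(Q)=\lambda$. Then $ZQ^{-1}$ is Ramsey by \ref{r3} and invariant by Proposition~\ref{prop:order}(b). By Lemma~\ref{lem:focus}, $ZQ^{-1}\cup\{1\}$ is Ramsey, and so $Z\cup\{Q\}$ is Ramsey by \ref{r3}.

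Now let $\A$ be admissible. If $\A\cap\Gamma_\lambda\subset Z$, the required $\alpha$ and $a$ exist because $Z$ is Ramsey. Otherwise choose $Q\in\A\cap\Gamma$ with $\rho(Q)=\lambda$. By Proposition~\ref{prop:order}(a),
\[
(\A\cap\Gamma_\lambda)(\alpha)=\big(\A\cap(Z\cup\{Q\})\big)(\alpha)\qquad\text{for all large }\alpha,
\]
so the required $\alpha$ and $a$ exist because $Z\cup\{Q\}$ is Ramsey.
\end{proof}

\begin{Remark}
The proof gives slightly more than Theorem~\ref{thm:A}. By Lemma~\ref{lem:synd}, we may take $\min\alpha$ arbitrarily large and place the points $a,P_1(\alpha)a,\ldots,P_k(\alpha)a$ in $A\cap V$ for any given $V\in\F$. Moreover, only $P_1,\ldots,P_k$ need to be polynomial mappings; of $\PP$ we used nothing beyond \ref{g1}--\ref{g4}. In particular, we may take $\F=\{\G\}$ and let $\PP$ consist of all normalized maps. This yields the polynomial IP van der Waerden theorem for nilpotent groups, in the form stated in \cite{JR17}, with no conditions to verify.
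\end{Remark}

\end{document}
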